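\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\P{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\cW}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cD}{\mathcal D}
\newcommand{\Sh}{\mathbb A}
\newcommand{\Sg}{S_n^{(\gamma)}}
\newcommand{\Dg}{\mathcal D_n^{(\gamma)}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Exact rates for sub-tree counts]{Exact rates of normal approximation for sub-tree counts on hyperbolic random geometric graphs}
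\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60F05, 60D05; Secondary: 05C80, 51M10}
\keywords{Hyperbolic random geometric graph, sub-tree counts, central limit theorem, Berry--Esseen bounds, Stein's method}

\begin{abstract}
Let $S_n$ count the copies of a fixed tree in the hyperbolic random geometric graph $HG_n(R_n;\alpha,\zeta)$ on the $d$-dimensional Poincar\'e ball. Owada and Yogeshwaran proved a central limit theorem for $S_n$, without a rate, when $\alpha/\zeta$ exceeds the maximal degree $\Delta$ of the tree and the mean degree does not vanish. We give a necessary and sufficient condition for the central limit theorem, valid for all trees, dimensions and curvatures and for every sequence $R_n\to\infty$. It involves the tree only through its size and $\Delta$, and it shows that normality can appear, disappear and reappear as the density grows. For all parameters we also determine the Kolmogorov and Wasserstein distances to the normal law up to constant factors, both for $S_n$ and for the counts on annuli. In general the answer is an explicit finite sum. For $S_n$ we evaluate it in closed form, for all curvatures, over the whole range of radii in the theorem of Owada and Yogeshwaran. On annuli, the threshold for normality is not determined by the degree sequence of the tree.
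\end{abstract}

\maketitle

\section{{\bf Introduction}}

The hyperbolic random geometric graph of Krioukov et al.\ \cite{KPKVB} joins nearby points of a Poisson process in a large hyperbolic ball. Most vertices lie near the boundary and have few neighbours, while the few vertices near the centre are joined to a large part of the graph. The fluctuations of a subgraph count result from a competition between these two kinds of vertices.

Owada and Yogeshwaran \cite{OY} studied this competition for the number of copies of a tree, in any dimension and with a general radius. They proved a central limit theorem (CLT) in two situations: when the central vertices are sufficiently rare, and when all vertices outside a thin annulus are deleted. They also pointed out the difficulty of obtaining optimal Berry--Esseen bounds \cite[Remark 3.7(iii)]{OY}. In this article we determine exactly when the CLT holds, and at what rate.

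Sections \ref{s:model} and \ref{s:preview} describe the model and the results informally and compare them with earlier work. Section \ref{s:results} contains the precise statements and Section \ref{s:proofs} their proofs. An auxiliary estimate for Poisson $U$-statistics is proved in Section \ref{s:app}.

\subsection{Hyperbolic random graphs}\label{s:model}
The graph $HG_n(R_n;\alpha,\zeta)$ has a Poisson($n$) number of vertices, sampled uniformly from a ball of radius $R_n$ in curvature $-\alpha^2$. Two vertices are joined if their distance, measured in curvature $-\zeta^2$, is at most $R_n$. Our results are expressed through
\begin{equation}\label{e:par}
\beta=\frac{2\alpha}{\zeta},\qquad N=e^{\zeta(d-1)R_n/2},\qquad \rho=\frac nN,\qquad \lambda=\frac n{N^{\beta}} .
\end{equation}
The last three depend on $n$. The expected number of vertices within unit distance of the centre is of order $\lambda$. For $\beta>1$, the mean degree is of order $\rho$. The usual choice $R_n=2[\zeta(d-1)]^{-1}\log(n/\nu)$ corresponds to $\rho=\nu$.

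\subsection{A preview of the results}\label{s:preview}
Fix a tree with $k\ge2$ vertices and maximal degree $\Delta$. Let $S_n$ be the number of its copies, and $\Sg$ the number of those lying within distance $\gamma R_n$ of the boundary. Throughout, a CLT refers to centring by the mean and scaling by the standard deviation.

Theorem 2.6 of \cite{OY} assumes $\rho\to c\in(0,\infty]$. It states that $S_n$ satisfies the CLT if $\beta>2\Delta$. It also states that, for each $a<1/2$, the count $\Sg$ satisfies the CLT with rate $O(n^{-a})$ if $\gamma$ is below an unspecified threshold. The closest later work is that of Hirsch, Owada and Tong \cite{HOT}, who obtain stable limits for stars and cliques when $\rho=1$. Table \ref{tab} compares these results with ours for the usual radius.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
Regime & Earlier results for $S_n$ & Distance to the normal law\\ \hline
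$\beta>3\Delta$ & CLT, no rate \cite{OY} & $\Theta(n^{-1/2})$\\ \hline
$\beta=3\Delta$ & CLT, no rate \cite{OY} & $\Theta(n^{-1/2}\log n)$\\ \hline
$2\Delta<\beta<3\Delta$ & CLT, no rate \cite{OY} & $\Theta(n^{1-\beta/(2\Delta)})$\\ \hline
$1\le\beta\le2\Delta$ & stable limits for stars, $\beta\notin\{1,\Delta,2\Delta\}$ \cite{HOT} & $\Theta(1)$\\ \hline
$\beta<1$ & -- & $\Theta(n^{-(1-\beta)/2})$\\ \hline
\end{tabular}
\medskip
\caption{The case $\rho=\nu$. The last column holds for every tree, in both the Kolmogorov and the Wasserstein distance.}\label{tab}
\end{table}

Other radii reveal a further transition. Suppose that $n=N^a$ and $\beta<2\Delta$. Theorem \ref{t:clt} shows that $S_n$ satisfies the CLT exactly when
\[
1-\frac1k<a<1-\frac{2\Delta-\beta}{k-1}\qquad\text{or}\qquad a>\beta .
\]
In the first range, which is non-empty when $\beta>2\Delta-1+1/k$, the graph is so sparse that vertices of high degree do not affect the variance. In the second, the central vertices are numerous enough to produce Gaussian fluctuations of their own.

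On an annulus the variance may be carried by clusters of several high-degree vertices that lie much closer together than adjacency requires. Theorem \ref{t:gen} accounts for all such clusters and gives the order of the variance and of the approximation error for all parameters.

The proofs reduce the problem to the distribution of the expected number of copies through a given set of points. Two ideas then do most of the work. First, a minimal spanning forest describes this expected number up to constants. Second, since a tree is bipartite, sums over radial positions can be written as sums over chains of vertex sets; this handles the range $\beta\le\Delta$, where even the mean is affected by the centre. The reduction itself is a two-sided bound for $U$-statistics with non-negative kernels, in the spirit of the bounds of Hall and Barbour \cite{HB} for independent sums. It replaces the second order Poincar\'e inequality \cite{LPS} used in \cite{OY}. The fourth-order upper bounds for $U$-statistics in \cite{RS,LRP,ET} do not suffice for our purpose.

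Among related works, Fountoulakis and Yukich \cite{FY} found a breakdown of normality for the number of isolated vertices. For the age-dependent random connection model, sub-tree counts have stable limits in one regime \cite{HO} and satisfy a CLT in another \cite{HLO}; the latter is proved by positive association and has no rate. The description of the hyperbolic model by vertex weights is that of \cite{BKL}. Classifying subgraphs by the weights and mutual distances of their vertices was used for first-order asymptotics in \cite{MSW}. The prototype of Theorem \ref{t:clt} is Ruci\'nski's criterion \cite{Ru} for the Erd\H os--R\'enyi graph.

\section{{\bf Setup and results}}\label{s:results}

\subsection{The Poincar\'e ball}
Fix $d\ge2$ and $\alpha,\zeta>0$, and let $R_n\to\infty$. Let $d_\zeta$ be the distance on the Poincar\'e ball of curvature $-\zeta^2$. If $x,y$ are at distances $r,r'$ from the origin and make an angle $\theta=\theta(x,y)\in[0,\pi]$, then
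\begin{equation}\label{e:cos}
\cosh\zeta d_\zeta(x,y)=\cosh\zeta(r-r')+2\sinh(\zeta r)\sinh(\zeta r')\sin^2(\theta/2).
\end{equation}
Let $\mu$ be the rotation invariant measure of mass $n$ on $B(0,R_n)$ whose radial density is proportional to $\sinh^{d-1}(\alpha r)$. The vertex set of $HG_n(R_n;\alpha,\zeta)$ is a Poisson process $\mathcal P_n$ of intensity $\mu$, and distinct vertices $x,y$ are adjacent if $d_\zeta(x,y)\le R_n$. Put $t(x)=R_n-d_\zeta(0,x)$.

Let $\Gamma$ be a tree on $[k]=\{1,\dots,k\}$, $k\ge2$, with edge set $E$, degrees $d_1,\dots,d_k$ and maximal degree $\Delta$. For $\gamma\in(0,1]$ define
\begin{equation}\label{e:g}
g(\bx)=\prod_{uv\in E}\one\{d_\zeta(x_u,x_v)\le R_n\}\prod_{v\in[k]}\one\{t(x_v)\le\gamma R_n\},\qquad
\Sg=\sum_{\bx\in\mathcal P^k_{n,\ne}}g(\bx),
\end{equation}
where the sum is over $k$-tuples of distinct points. Set $S_n=S_n^{(1)}$. Let $\cN$ be standard normal, and recall the distances
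\[
d_K(X,\cN)=\sup_z|\P(X\le z)-\P(\cN\le z)|,\qquad d_W(X,\cN)=\sup_{\mathrm{Lip}(h)\le1}|\E h(X)-\E h(\cN)|.
\]
We write $\Dg$ for either of them, with $X=(\Sg-\E\Sg)/(\V\Sg)^{1/2}$, and $\cD_n=\cD_n^{(1)}$. All statements hold for both choices.

The notation $a_n\lesssim b_n$ means $a_n\le Cb_n$ for large $n$, and $a_n\asymp b_n$ means that this holds in both directions. Constants may depend on $d,\alpha,\zeta,\gamma,\Gamma$, and on a lower bound for $\rho$ when one is assumed. We write $\wedge$ for the minimum and use the notation \eqref{e:par}.

\subsection{Central limit theorem for sub-tree counts}
The first theorem makes no assumption on $R_n$ other than $R_n\to\infty$.

\begin{theorem}\label{t:clt}
The convergence $(S_n-\E S_n)/\sqrt{\V S_n}\Rightarrow\cN$ holds if and only if
\begin{align*}
&n\rho^{k-1}\to\infty &&\text{when }\beta>2\Delta,\\
&\min\Big\{\frac{\log(1+\lambda^{-1})}{R_n},\ \frac1{n\rho^{k-1}}+\rho^{k-1}R_n\Big\}\to0 &&\text{when }\beta=2\Delta,\\
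&\min\Big\{\frac1\lambda,\ \frac1{n\rho^{k-1}}+\rho^{k-1}N^{2\Delta-\beta}\Big\}\to0 &&\text{when }\beta<2\Delta .
\end{align*}
When $\beta>2\Delta$, the same criterion applies to $\Sg$ for every $\gamma\in(0,1]$.
\end{theorem}

\begin{theorem}\label{t:rate}
$(i)$ If $\beta>3\Delta$, then for every $R_n\to\infty$ and $\gamma\in(0,1]$,
\[
\Dg\asymp1\wedge\big(n(1\wedge\rho)^{k-1}\big)^{-1/2}.
\]
$(ii)$ If $\liminf\rho>0$, then
\[
\cD_n\asymp\begin{cases}
n^{-1/2}R_n,&\beta=3\Delta,\\
n^{-1/2}\big(N\wedge n^{1/(2\Delta)}\big)^{3\Delta-\beta},&2\Delta<\beta<3\Delta,\\
R_n^{-1}\log\big(1+(\lambda R_n)^{-1/2}\big),&\beta=2\Delta,\\
1\wedge\lambda^{-1/2},&0<\beta<2\Delta.
\end{cases}
\]
$(iii)$ If $\beta\le2\Delta-1$, then $\cD_n\asymp1\wedge\lambda^{-1/2}$ for every $R_n\to\infty$.
\end{theorem}

\subsection{Variance and approximation error for all parameters}
Theorem \ref{t:rate} leaves out $S_n$ when $\liminf\rho=0$ and $2\Delta-1<\beta\le3\Delta$, and the annuli when $\beta\le3\Delta$. The next theorem covers these cases too, although its answer is a finite sum rather than a closed form.

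Let $L=\lceil\log_2N\rceil$, $J=\lfloor\gamma L\rfloor$ and $\cW=\{1,2,4,\dots,2^J\}$. For a vector of \emph{weights} $\bw\in\cW^k$, put
\[
p_e=1\wedge(2^{-L}w_uw_v)\quad(e=uv\in E),\qquad M(\bw)=\prod_{v\in[k]}nw_v^{-\beta}\prod_{e\in E}p_e .
\]
From now on $A$ denotes a non-empty subset of $[k]$. An \emph{$A$-forest} is a set $F\subset E$ such that each component of $([k],F)$ contains exactly one vertex of $A$. Put
\begin{equation}\label{e:mA}
m_A(\bw)=\prod_{v\notin A}nw_v^{-\beta}\cdot\min_{F\ A\text{-forest}}\ \prod_{e\in F}p_e .
\end{equation}
For $a\ne b$, let $U^{\bw}_{ab}$ be the largest $p_e$ on the path from $a$ to $b$ in $\Gamma$. This is an ultrametric on $[k]$.

A \emph{cluster} is a triple $\tau=(A,w_A,U)$, where $w_A\in\cW^A$ and $U$ is an ultrametric on $A$ whose non-zero values lie in $\{2^{-L},\dots,\frac12,1\}$. Let $\vol(U)$ be the minimum of $\prod_{ab\in T}U_{ab}$ over all trees $T$ with vertex set $A$. Define
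\[
\Phi(\tau)=\vol(U)\prod_{v\in A}nw_v^{-\beta},\qquad
m(\tau)=\sum_{\substack{\bw\text{ extending }w_A\\ U\le U^{\bw}\text{ on }A}}m_A(\bw).
\]
One should think of $\Phi(\tau)$ as the expected number of point sets of shape $\tau$, and of $m(\tau)$ as the expected number of copies of $\Gamma$ through such a set. Finally, let $\varphi(u)=u^2\wedge u^3$.

\begin{theorem}\label{t:gen}
For all $\alpha,\zeta>0$, $\gamma\in(0,1]$ and $R_n\to\infty$,
\begin{equation}\label{e:gen}
\V\Sg\asymp V_0:=\sum_\tau\Phi(\tau)m(\tau)^2,\qquad
\Dg\asymp\sum_\tau\Phi(\tau)\,\varphi\Big(\frac{m(\tau)}{\sqrt{V_0}}\Big).
\end{equation}
If $\beta>\Delta$, these simplify to
\begin{equation}\label{e:simple}
\V\Sg\asymp V:=\sum_{A,\bw}M(\bw)m_A(\bw),\qquad
\Dg\asymp\frac1V\sum_{A,\bw}M(\bw)m_A(\bw)\Big(1\wedge\frac{m_A(\bw)}{\sqrt V}\Big),
\end{equation}
where the sums are over the pairs $(A,\bw)$ with $w_v=1$ for all $v\notin A$. For arbitrary $\beta$, the relations \eqref{e:simple} with sums over all pairs $(A,\bw)$ hold up to a bounded power of $R_n$.
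\end{theorem}

\subsection{Special case: $R_n=2[\zeta(d-1)]^{-1}\log(n/\nu)$}
Here $\rho=\nu$ and $\lambda\asymp n^{1-\beta}$, so Theorem \ref{t:rate} gives Table \ref{tab}. To describe the annuli, put $l_{uv}=1\wedge(\xi_u+\xi_v)$ for $\xi\in[0,\gamma]^k$, and
\[
\mathsf e(\xi)=1+\sum_{e\in E}l_e-\beta\sum_v\xi_v,\qquad
\mathsf m_A(\xi)=\min_{F\ A\text{-forest}}\sum_{e\in F}l_e-\beta\sum_{v\notin A}\xi_v,\qquad
s=\max_{A,\xi}(\mathsf e+\mathsf m_A).
\]
For $\emptyset\ne H\subset[k]$, let $c(H)$ be the number of components of $\Gamma-H$, and set $c(\emptyset)=0$. Put
\[
s_p(H)=(p-1)c(H)+\sum_{v\in H}(d_v-\beta),\qquad s_p=\max_{H\subset[k]}s_p(H),\qquad c^*=\max\{c(H):s_2(H)=s_2\}.
\]

\begin{corollary}\label{c:special}
Let $\rho=\nu\in(0,\infty)$.

$(i)$ For all $\beta>0$ and $\gamma\in(0,1]$, we have $\V\Sg=n^{s+o(1)}$ and $\Dg=n^{-\chi+o(1)}$, where
\[
\chi=\min_{A,\xi}\big\{s-\mathsf e(\xi)-\mathsf m_A(\xi)+(s/2-\mathsf m_A(\xi))_+\big\}.
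\]

$(ii)$ Let $\beta>\Delta$ be irrational. Then $\V\Sg\asymp n^{1+\gamma s_2}$ for $\gamma\le1/2$, and $\Dg\asymp n^{-1/2+\gamma(s_3-3s_2/2)}$ for $\gamma\le1/(2k)$.

$(iii)$ Let $k\ge3$ and let $\beta\in(\Delta,2\Delta)$ be irrational. Then $\Sg$ satisfies the CLT if and only if $\gamma<\gamma_c:=1/(2c^*-s_2)$.
\end{corollary}

In $(ii)$ we have $s_3\ge2s_2$, and $s_3>0$ if $\beta<3\Delta$. For such $\beta$ the rate $n^{-1/2}$ therefore fails however small $\gamma$ is, so the restriction $a<1/2$ in \cite{OY} cannot be removed.

To illustrate $(iii)$, take an irrational $\beta\in(4,5)$ and the two trees with degree sequence $(1,1,1,1,2,3,3)$. If the vertices of degree three are adjacent, then $s_2=6-\beta$ and $\gamma_c=1/\beta$. If they are not, then $s_2=11-2\beta$ and $\gamma_c=1/(2\beta-1)$. For the second tree, the variance exceeds the lower bound of \cite[Theorem 2.5]{OY} by a power of $n$.

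\section{{\bf Proofs}}\label{s:proofs}

For a function $g$ of $k$ variables, let $g_A(x_A)=\int g\,d\mu^{[k]\setminus A}$, and abbreviate $g_{\{v\}}$ to $g_v$. We shall use the following tool. As we know of no published source for it, we prove it in Section \ref{s:app}.

\begin{proposition}\label{p:U}
Let $\eta$ be a Poisson process with finite intensity measure $\mu$. Let $S=\sum_{\bx\in\eta^k_{\ne}}g(\bx)$, where $g\ge0$ is bounded and measurable, and suppose that $\sigma^2=\V S>0$. Then, with constants depending only on $k$,
\[
\sigma^2\asymp\sum_A\int g_A^2\,d\mu^A,\qquad
d_K\Big(\frac{S-\E S}\sigma,\cN\Big)\asymp d_W\Big(\frac{S-\E S}\sigma,\cN\Big)\asymp\sum_A\int\varphi\Big(\frac{g_A}\sigma\Big)d\mu^A .
\]
\end{proposition}

In the rest of this section $g$ is the kernel \eqref{e:g}. Case distinctions such as $\rho\le1$ or $\rho\ge1$ are made by splitting the sequence into subsequences.

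\subsection{Lemmas on hyperbolic distances}
Divide $[0,\gamma R_n]$ into $J+1$ intervals of equal length, numbered $0,\dots,J$. For $w=2^j$, let the shell $\Sh(w)$ be the set of $x$ with $t(x)$ in the $j$th interval. The shells have width $\asymp1$, and $e^{\zeta(d-1)t(x)/2}\asymp w$ on $\Sh(w)$.

Put $\vartheta(x,y)=\theta(x,y)^{d-1}$. By the triangle inequality for angles,
\begin{equation}\label{e:tri}
\vartheta(y_0,y_i)\le k^{d-1}\max_{1\le j\le i}\vartheta(y_{j-1},y_j),\qquad i\le k .
\end{equation}

\begin{lemma}\label{l:geo}
$(i)$ Uniformly in $x$, $w\in\cW$ and $u>0$, we have $\mu\{y\in\Sh(w):\vartheta(x,y)\le u\}\asymp nw^{-\beta}(1\wedge u)$.

$(ii)$ There are $c_0,C_0>0$ such that, for $x\in\Sh(w)$, $y\in\Sh(w')$ and $p=1\wedge(2^{-L}ww')$,
\[
\vartheta(x,y)\le c_0p\quad\Longrightarrow\quad d_\zeta(x,y)\le R_n\quad\Longrightarrow\quad\vartheta(x,y)\le C_0p .
\]
\end{lemma}

\begin{proof}
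The integral of $\sinh^{d-1}(\alpha r)$ over an interval $[r_1,r_2]\subset[0,\infty)$ of length $\gtrsim1$ is of order $e^{\alpha(d-1)r_2}$. Hence $\mu(\Sh(w))\asymp nw^{-\beta}$. A spherical cap of angle $\theta\le\pi$ has measure of order $\theta^{d-1}$, and $(i)$ follows.

For $(ii)$, let $r,r',R$ be the radii of $x$, $y$ and the ball, each multiplied by $\zeta$. Then $p\asymp1\wedge e^{(d-1)(R-r-r')/2}$. If $r+r'\le R$, then $p\asymp1$ and $d_\zeta(x,y)\le R_n$, so both implications are trivial. Otherwise, by \eqref{e:cos}, $d_\zeta(x,y)\le R_n$ is equivalent to
\[
\sin^2\frac\theta2\le\frac{\sinh\frac{R+r-r'}2}{\sinh r}\cdot\frac{\sinh\frac{R+r'-r}2}{\sinh r'} .
\]
The number $a=(R+r-r')/2$ lies in $[r/2,r]$, so $\frac12e^{a-r}\le\sinh a/\sinh r\le e^{a-r}$. The second factor is treated in the same way. The product thus lies between $\frac14e^{R-r-r'}$ and $e^{R-r-r'}$. Since $\sin(\theta/2)\asymp\theta$ on $[0,\pi]$, this proves $(ii)$.
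\end{proof}

Let $g^{\bw}$ be $g$ multiplied by the indicator of $\prod_v\Sh(w_v)$. Integrating out one leaf at a time, as in \cite[Lemma 3.3]{OY}, we get
\begin{equation}\label{e:M}
\int g^{\bw}\,d\mu^k\asymp M(\bw).
\end{equation}
Let $\tau_A(\bw)$ be the cluster $(A,w_A,U^{\bw}|_A)$. For a configuration $x_A$, an inequality such as $\vartheta\le cU$ means that $\vartheta(x_a,x_b)\le cU_{ab}$ for all distinct $a,b\in A$.

\begin{lemma}\label{l:forest}
We have $\Phi(\tau_A(\bw))\,m_A(\bw)=M(\bw)$. Moreover, there are $c_1,C_1>0$ such that, for $x_A\in\prod_{v\in A}\Sh(w_v)$,
\begin{equation}\label{e:point}
m_A(\bw)\one\{\vartheta\le c_1U^{\bw}\}\lesssim g_A^{\bw}(x_A)\lesssim m_A(\bw)\one\{\vartheta\le C_1U^{\bw}\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $F$ attain the minimum in \eqref{e:mA}. Each $e\in E\setminus F$ joins the components of two vertices $a,b\in A$, and these pairs $ab$ form a tree $T$ on $A$. Any other edge $e'$ on the path from $a$ to $b$ belongs to $F$, and exchanging $e'$ for $e$ gives another $A$-forest. By minimality,
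\begin{equation}\label{e:exch}
p_{e'}\le p_e,\qquad\text{and hence}\qquad U^{\bw}_{ab}=p_e .
\end{equation}
For arbitrary $a,b\in A$, the path joining them in $\Gamma$ contains all the edges $e$ that correspond to the path joining them in $T$. So no edge of the latter path is longer than $U^{\bw}_{ab}$, which means that $T$ is a minimal spanning tree for $U^{\bw}|_A$. Therefore $\vol(U^{\bw}|_A)=\prod_{e\notin F}p_e$, which is the first claim.

For the upper bound in \eqref{e:point}, discard the constraints of the edges outside $F$ and integrate from the leaves of $F$ towards $A$, using Lemma \ref{l:geo}. The indicator comes from \eqref{e:tri}, applied along the paths of $\Gamma$.

For the lower bound, take $c_1=c_0k^{1-d}$ and suppose that $\vartheta\le c_1U^{\bw}$ on $A$. Restrict the integral by requiring $\vartheta(x_u,x_v)\le c_1p_{uv}$ for all $uv\in F$. This region has measure $\asymp m_A(\bw)$. For $e=uv\notin F$, go from $x_u$ along $F$ to $x_a$, then directly to $x_b$, and then along $F$ to $x_v$. By \eqref{e:exch} and \eqref{e:tri}, $\vartheta(x_u,x_v)\le c_0p_e$. So all the edges of $\Gamma$ are present throughout the region.
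\end{proof}

\begin{lemma}\label{l:dist}
Let $h:[0,\infty)\to[0,\infty)$ be non-decreasing, with $h(0)=0$ and $h(2u)\le8h(u)$. Then, with constants independent of $h$,
\[
\sum_A\int h(g_A)\,d\mu^A\asymp\sum_\tau\Phi(\tau)h(m(\tau)).
\]
\end{lemma}

\begin{proof}
Fix $A$ and $w_A$, and consider only $x_A\in\prod_{v\in A}\Sh(w_v)$.

Suppose that $g_A(x_A)>0$. Let $U'_{ab}$ be the minimum of $U^{\bw}_{ab}$ over all $\bw$ with $g_A^{\bw}(x_A)>0$. Let $U_{ab}$ be the minimum, over chains in $A$ from $a$ to $b$, of the largest value of $U'$ along the chain. Then $\tau=(A,w_A,U)$ is a cluster and $U\le U'$. By \eqref{e:point} and \eqref{e:tri}, $g_A(x_A)\lesssim m(\tau)$ and $\vartheta\le k^{d-1}C_1U$. For a given $\tau$, the last inequality confines $x_A$ to a set of measure $\lesssim\Phi(\tau)$, as one sees by integrating along a minimal spanning tree of $U$. Summing over $\tau$ gives the upper bound.

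Conversely, fix $\tau=(A,w_A,U)$ and a minimal spanning tree $T$ of $U$. Then $U_{ab}$ equals the largest value of $U$ on the path from $a$ to $b$ in $T$. Consider the set of $x_A$ with $\vartheta(x_a,x_b)\le c_1k^{1-d}U_{ab}$ for all $ab\in T$. It has measure $\asymp\Phi(\tau)$. On this set $\vartheta\le c_1U$, and so $g_A\gtrsim m(\tau)$ by \eqref{e:point}.

Under the normalised measure on this set, the direction of $x_b$ is obtained from that of $x_a$ by successive uniform steps in spherical caps. These steps are doubly stochastic, and one of them has density $\lesssim1/U_{ab}$. Hence $\vartheta(x_a,x_b)\le\eps U_{ab}$ has probability $\lesssim\eps$. For a small fixed $\eps$, there is thus a subset $\Omega_\tau$ of measure $\asymp\Phi(\tau)$ on which $\eps U\le\vartheta\le c_1U$. As $U$ takes dyadic values, each $x_A$ lies in a bounded number of the sets $\Omega_\tau$. This gives the lower bound.
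\end{proof}

\subsection{Proof of the general formula}
\begin{proof}[Proof of Theorem \ref{t:gen}]
Proposition \ref{p:U} and Lemma \ref{l:dist}, with $h(u)=u^2$ and $h(u)=\varphi(u/\sigma)$, give \eqref{e:gen}. For either function write $h(u)=u\psi(u)$; then $\psi$ is non-decreasing. It remains to compare $\sum_A\int h(g_A)$ with $\sum_{A,\bw}M(\bw)\psi(m_A(\bw))$.

The number $m(\tau)$ is at least the sum of $m_A(\bw)$ over the $\bw$ with $\tau_A(\bw)=\tau$. Since $h$ is superadditive, Lemma \ref{l:forest} gives
\[
\sum_\tau\Phi(\tau)h(m(\tau))\ge\sum_{A,\bw}M(\bw)\psi(m_A(\bw)).
\]
In the other direction, $g_A\le(L+1)^k\max_{\bw}g_A^{\bw}$. By \eqref{e:M} and \eqref{e:point}, this yields $\int h(g_A)\lesssim L^{3k}\sum_{\bw}M(\bw)\psi(m_A(\bw))$, which proves the last assertion of the theorem.

Now let $\beta>\Delta$, and obtain $\bw'$ from $\bw$ by setting the weights outside $A$ equal to $1$. Both $M(\bw)/M(\bw')$ and $m_A(\bw)/m_A(\bw')$ are at most $\prod_{v\notin A}w_v^{d_v-\beta}$, which is summable. On $\prod_{v\in A}\Sh(w_v)$, the function $g_A$ is therefore $\lesssim m_A(\bw')$, and its integral is $\lesssim M(\bw')$. The integral of $h(g_A)$ over this set is then $\lesssim M(\bw')\psi(m_A(\bw'))$, and \eqref{e:simple} follows.
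\end{proof}

\subsection{Proofs of Theorems \ref{t:clt} and \ref{t:rate} for $\beta\le\Delta$}
Here $\gamma=1$, so $J=L$. We use an elementary estimate. If $a_0,\dots,a_r$ are fixed real numbers whose maximum $a$ is attained $h+1$ times, then
\begin{equation}\label{e:comp}
\sum_{t_0+\dots+t_r=j}2^{a_0t_0+\dots+a_rt_r}\asymp(1+j)^h2^{aj},\qquad j\ge0,
\end{equation}
where the $t_i$ are non-negative integers. Indeed, after division by $2^{aj}$, the non-maximal indices contribute convergent geometric series.

\begin{lemma}\label{l:centre}
Let $\beta\le\Delta$. Put $P_v(j)=\sum_{\bw:\,w_v=2^j}M(\bw)$ and $P=\max_vP_v(L)$. Then
\[
P_v(j)\lesssim(1+L-j)^kP,\qquad v\in[k],\ 0\le j\le L .
\]
\end{lemma}

\begin{proof}
Write $w_u=2^{j_u}$. Apart from the factor $n^k2^{-(k-1)L}$, which we drop, $M(\bw)=2^Q$ with
\[
Q=\sum_{uu'\in E}\big((j_u+j_{u'})\wedge L\big)-\beta\sum_uj_u .
\]
For $H\subset[k]$, let $a(H)$ be the number of edges meeting $H$, minus $\beta|H|$. Since $a(\emptyset)=0\le\Delta-\beta$, the maximum $a^*$ of $a(\cdot)$ is attained at a non-empty set. Taking $j_u=L$ on this set and $j_u=0$ elsewhere shows that $P\ge2^{a^*L}$.

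Colour $\Gamma$ properly in black and white, with $v$ black. Put $i_u=j_u$ for black $u$ and $i_u=L-j_u$ for white $u$. For $1\le t\le L$ let
\[
H_t=\{u\text{ black}:i_u\ge t\}\cup\{u\text{ white}:i_u<t\}.
\]
A black vertex $u$ lies in the first $j_u$ of these sets, and a white vertex $u'$ in the last $j_{u'}$. An edge $uu'$ therefore meets exactly $(j_u+j_{u'})\wedge L$ of them. Thus $Q=\sum_ta(H_t)$, a level-set representation of the type used in \cite{Lo}.

Fix an ordering $u_1,\dots,u_k$ of the vertices, say with $v=u_r$, and consider the vectors with $i_{u_1}\le\dots\le i_{u_k}$. These numbers cut $(0,L]$ into gaps of lengths $t_0,\dots,t_k$. On each gap $H_t$ is a set determined by the ordering, so $Q=\sum_la_lt_l$ with fixed $a_l\le a^*$. The condition $j_v=j$ reads $t_0+\dots+t_{r-1}=j$ and $t_r+\dots+t_k=L-j$. By \eqref{e:comp}, these vectors contribute to $P_v(j)$ an amount of order
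\[
G(j)=(1+j)^{h'}(1+L-j)^{h''}2^{a'j+a''(L-j)},
\]
where $a',a''\le a^*$ and $0\le h',h''\le k$ depend only on the ordering.

If $a'\ge a''$, then $G(j)\le(1+L-j)^kG(L)$, and $G(L)\lesssim P_v(L)$. If $a'<a''$, then $(1+j)^{h'}2^{(a'-a'')j}$ is bounded, so $G(j)\lesssim(1+L-j)^k2^{a^*L}$. Summing over the orderings completes the proof.
\end{proof}

Put $K=P/\lambda$. The shell $\Sh(2^j)$ has measure $\asymp\lambda2^{\beta(L-j)}$. On it, by Lemmas \ref{l:forest} and \ref{l:centre},
\[
g_v\asymp\frac{P_v(j)}{\lambda2^{\beta(L-j)}}\lesssim K(1+L-j)^k2^{-\beta(L-j)} .
\]
Hence $\int g_v^p\,d\mu\lesssim\lambda K^p$ for each fixed $p>1$. Also, for some $v$ we have $g_v\asymp K$ on the innermost shell, whose measure is $\asymp\lambda$. In particular $\sigma^2=\V S_n\gtrsim\lambda K^2$.

Next we claim that
\begin{equation}\label{e:reduce}
g_A(x_A)\lesssim\lambda^{1-|A|}g_v(x_v),\qquad v\in A .
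\end{equation}
In $g_A^{\bw}$, discard the constraints of all edges meeting $A\setminus\{v\}$, and integrate along the remaining forest. The result is of order $\lambda^{1-|A|}M(\tilde\bw)/(nw_v^{-\beta})$, where $\tilde\bw$ is $\bw$ with the weights on $A\setminus\{v\}$ replaced by $2^L$; note that the discarded edges have $p_e=1$ under $\tilde\bw$. Summing over the weights outside $A$ gives \eqref{e:reduce}. Consequently,
\begin{equation}\label{e:mom}
\int g_A^p\,d\mu^A\lesssim\lambda^{(1-|A|)(p-1)}\int g_A\,g_v^{p-1}\,d\mu^A\lesssim\lambda^{1-(|A|-1)(p-1)}K^p,\qquad p>1 .
\end{equation}

Suppose that $\lambda\ge1$. Taking $p=2$ and $p=3$ in \eqref{e:mom} and applying Proposition \ref{p:U}, we get $\sigma^2\asymp\lambda K^2$ and $\cD_n\lesssim\lambda^{-1/2}$. The innermost shell gives $\cD_n\gtrsim\lambda\varphi(K/\sigma)\asymp\lambda^{-1/2}$.

Suppose that $\lambda\le1$, and take $p=1+1/(2k)$. Since $K\lesssim\sigma\lambda^{-1/2}$, \eqref{e:mom} gives $\int g_A^p\lesssim\lambda^{1/(4k)}\sigma^p\le\sigma^p$. Hence $\int g_A^2\one\{g_A\le\eps\sigma\}\lesssim\eps^{2-p}\sigma^2$. For a small fixed $\eps$, at least half of $\sum_A\int g_A^2$ thus comes from the sets $\{g_A>\eps\sigma\}$, and so $\cD_n\asymp1$.

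We have shown that $\cD_n\asymp1\wedge\lambda^{-1/2}$ for every $R_n$. This also proves Theorem \ref{t:clt} for $\beta\le\Delta$, because the second entry of the minimum there is at least $1$. That is clear if $\rho\ge1$, while for $\rho\le1$ it follows from $N^{2\Delta-\beta}\ge N\ge n$. \qed

\subsection{Proofs of Theorems \ref{t:clt} and \ref{t:rate} for $\beta>\Delta$}
We evaluate \eqref{e:simple}, so all weights outside $A$ equal $1$. Put $Z=n\rho^{k-1}$ and $b=\beta/\Delta>1$.

For a component $\mathcal C$ of $\Gamma-A$, let $\partial\mathcal C\subset A$ be its set of neighbours. An optimal $A$-forest consists of the edges inside the components and one cheapest edge leaving each of them. Therefore
\begin{equation}\label{e:prod}
m_A(\bw)\asymp\rho^{k-|A|}\prod_{\mathcal C}\ \min_{v\in\partial\mathcal C}w_v .
\end{equation}
Root $\Gamma$ at a vertex of $A$ of least weight, and bound each minimum by the weight of the parent of $\mathcal C$. The root is the parent of at most $\Delta$ components, and any other vertex of at most $\Delta-1$. Using also $p_{uv}\le w_uw_v/N$, we obtain
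\begin{equation}\label{e:Y}
m_A(\bw)\lesssim\rho^{k-|A|}Y_A,\qquad Y_A:=\min_{v\in A}w_v\cdot\prod_{v\in A}w_v^{\Delta-1},\qquad M(\bw)\lesssim Z\prod_{v\in A}w_v^{\Delta-\beta}.
\end{equation}
Two kinds of terms will provide lower bounds. The \emph{hub terms} have $A=\{v\}$, $d_v=\Delta$ and $w_v=w$; for them $M\asymp Zw^{\Delta-\beta}$ and $m_A\asymp\rho^{k-1}w^\Delta$. The \emph{diagonal term} has $A=[k]$ and all weights equal to $1$; for it $M\asymp Z$ and $m_A=1$.

Let $\Pi$ be the measure that has, for each pair $(A,\bw)$, an atom of mass $M(\bw)/Z$ at the point $y=m_A(\bw)/\max(1,\rho)^{k-1}$. Put $I=\int y\,\Pi(dy)$ and $n'=n(1\wedge\rho)^{k-1}$. Then \eqref{e:simple} becomes
\begin{equation}\label{e:Pi}
\Dg\asymp\frac1I\int y\Big(1\wedge\frac y{\sqrt{n'I}}\Big)\Pi(dy).
\end{equation}
By \eqref{e:Y}, $y\lesssim Y_A$. If $|A|\ge2$, then $Y_A\le\prod_{v\in A}w_v^{\Delta-1/2}$. Since $(b-1)(\Delta-\frac12)<\beta-\Delta$, the atoms with $|A|\ge2$ contribute $O(1)$ to $\int y^{b-1}\Pi(dy)$. The atoms with $|A|=1$ are summed directly, and we obtain
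\begin{equation}\label{e:tail}
\Pi((y,\infty))\lesssim1\wedge y^{1-b},\qquad y>0.
\end{equation}

\smallskip\noindent\emph{Step 1: $\beta>2\Delta$, with $\rho$ and $\gamma$ arbitrary.}
The measure $\Pi$ has an atom of mass $\asymp1$ at a point $\asymp1$. It is given by a hub term with $w=1$ if $\rho\ge1$, and by the diagonal term if $\rho\le1$. Together with \eqref{e:tail}, this gives $I\asymp1$ and
\[
1\wedge\frac1{\sqrt{n'}}\lesssim\Dg\lesssim\int_1^\infty y^{1-b}\Big(1\wedge\frac y{\sqrt{n'}}\Big)dy .
\]
So $\Dg\to0$ if and only if $n'\to\infty$, that is, if and only if $Z\to\infty$. For $b>3$ the two bounds have the same order, which proves Theorem \ref{t:rate}$(i)$.

\smallskip\noindent\emph{Step 2: $\liminf\rho>0$.}
Now $n'\asymp n$. Put $Y=N^{\gamma\Delta}$. Let $\psi(y)$ be either $y$ or the integrand in \eqref{e:Pi}. The hub terms and \eqref{e:tail} give
\begin{equation}\label{e:sand}
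\int_1^Y\psi(y)y^{-b}dy\lesssim\int\psi\,d\Pi\lesssim\int_1^\infty\psi(y)y^{-b}dy .
\end{equation}
If $b<2$, then $I\gtrsim Y^{2-b}$, and \eqref{e:tail} gives
\[
\frac1I\int y\one\{y\le\sqrt{n'I}\}\,\Pi(dy)\lesssim\frac{(nI)^{1-b/2}}I\lesssim(nY^{-b})^{1-b/2}.
\]
By \eqref{e:Pi}, it follows that
\begin{equation}\label{e:fail}
\Dg\asymp1\qquad\text{if }\ \Delta<\beta<2\Delta\ \text{ and }\ nN^{-\gamma\beta}\to0 .
\end{equation}

From now on $\gamma=1$, so that $nY^{-b}=\lambda$. Suppose first that $n\ge Y$. By \eqref{e:Y}, every atom satisfies
\[
y\lesssim\rho^{1-|A|}N^{1+|A|(\Delta-1)}=Y(Y/n)^{|A|-1}\le Y .
\]
The upper limit $\infty$ in \eqref{e:sand} may then be replaced by $Y$. Thus $I$ is of order $1$, $R_n$ or $Y^{2-b}$ according as $b>2$, $b=2$ or $b<2$, and \eqref{e:Pi} gives
\begin{equation}\label{e:three}
\cD_n\asymp\begin{cases}
n^{-1/2}\int_1^{Y\wedge\sqrt n}y^{2-b}dy,&b>2,\\
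R_n^{-1}\log\big(1+Y/\sqrt{nR_n}\big),&b=2,\\
1\wedge(nY^{-b})^{-1/2},&b<2 .
\end{cases}
\end{equation}

We check that \eqref{e:three} remains true when $n<Y$. For $b>2$, the two sides of \eqref{e:sand} have the same order, because $2\sqrt n\le Y$. For $b=2$, we still have $I\asymp R_n$, because the atoms with $|A|\ge2$ contribute $O(1)$ to $I$. The expression in \eqref{e:three} is then a lower bound by \eqref{e:sand}, and it is of order $1$. For $b<2$, we have $\lambda\to0$ and \eqref{e:fail} applies.

Since $n\gtrsim N$, we have $\log(Y\wedge\sqrt n)\asymp R_n$, and \eqref{e:three} is Theorem \ref{t:rate}$(ii)$. It also gives Theorem \ref{t:clt} for $\rho\ge1$ and $\beta\le2\Delta$. Indeed, the second entries of the minima are then at least $1$, and the first entries tend to zero exactly when the rates in \eqref{e:three} do.

\smallskip\noindent\emph{Step 3: $\rho\le1$, $\Delta<\beta\le2\Delta$ and $\gamma=1$.}
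Put $\delta=2\Delta-\beta$ and $B=\rho^{k-1}\sum_{w\in\cW}w^\delta$. Thus $B\asymp\rho^{k-1}N^\delta$ if $\delta>0$, and $B\asymp\rho^{k-1}R_n$ if $\delta=0$. Since $\lambda\le N^{1-\beta}$, the first entries of the minima in Theorem \ref{t:clt} are bounded away from zero. We must therefore show that
\begin{equation}\label{e:goal}
\cD_n\to0\quad\Longleftrightarrow\quad Z^{-1}+B\to0 .
\end{equation}
The hub terms and the diagonal term give $V\gtrsim Z(1+B)$, and \eqref{e:Y} gives $\sum_{A,\bw}M(\bw)\lesssim Z$.

Suppose that $n\le N^\delta$. Then $B\gtrsim Z$, so $Z^{-1}+B\gtrsim1$ and $V\gtrsim Z^2$. The terms with $m_A\le\eps\sqrt V$ contribute $\lesssim\eps Z\sqrt V\lesssim\eps V$ to $V$. Taking $\eps$ small shows that $\cD_n\asymp1$, in agreement with \eqref{e:goal}. If $\delta\ge1$, this is the only possible case, which completes the proof of Theorem \ref{t:rate}$(iii)$.

Suppose that $n>N^\delta$. Then $\delta<1$ and $\rho N^{1-\delta}>1$. Let $|A|=j<k$. Summing \eqref{e:Y} with the least weight $w$ held fixed, we get
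\[
\frac1Z\sum_{\bw}M(\bw)m_A(\bw)\lesssim\rho^{k-j}\sum_{w\in\cW}w^{1-j(1-\delta)} .
\]
For $j=1$ the right side is $B$. Let $j\ge2$. If the exponent $1-j(1-\delta)$ is positive, the right side is of order $B(\rho N^{1-\delta})^{1-j}\le B$. If the exponent is zero, then $\delta>0$, and the right side is $\lesssim\rho L\lesssim B^{1/(k-1)}$. If it is negative, the right side is $\lesssim\rho\le B^{1/(k-1)}$. The terms with $A=[k]$ have $m_A=1$. We conclude that
\[
V\asymp Z(1+B),\qquad\cD_n\lesssim Z^{-1/2}+B+B^{1/(k-1)},
\]
which gives one implication in \eqref{e:goal}.

For the other, suppose first that $B$ is bounded away from zero along a subsequence. There $V\asymp ZB\lesssim\rho^{2k-2}N^{1+\delta}R_n$. The hub terms with $w\ge N^{(3+\delta)/4}$ contribute $\gtrsim ZB$ to $V$. They satisfy $m_A\ge\sqrt V$ for large $n$, because $(3+\delta)/2>1+\delta$. Hence $\cD_n\gtrsim1$ along this subsequence. Finally, if $B$ and $Z$ are both bounded along a subsequence, the diagonal term gives $\cD_n\gtrsim1$ there. This proves \eqref{e:goal}. \qed

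\subsection{Proof of Corollary \ref{c:special}}
For $w_v=n^{\xi_v}$ we have $M(\bw)\asymp n^{\mathsf e(\xi)}$ and $m_A(\bw)\asymp n^{\mathsf m_A(\xi)}$. There are $n^{o(1)}$ pairs $(A,\bw)$, and the set of vectors $\xi$ that occur is within Hausdorff distance $o(1)$ of $[0,\gamma]^k$. So $(i)$ follows from the last assertion of Theorem \ref{t:gen}.

Let $\beta>\Delta$ be irrational and $\gamma\le1/2$, so that $p_{uv}=2^{-L}w_uw_v$. For a term of \eqref{e:simple}, put $H_t=\{v:w_v\ge2^t\}\subset A$ for $1\le t\le J$. A component $\mathcal C$ of $\Gamma-A$ with $\partial\mathcal C\subset H_t$ is also a component of $\Gamma-H_t$. Hence \eqref{e:prod} gives, for fixed $p\ge2$,
\[
m_A(\bw)\lesssim2^{\sum_tc(H_t)},\qquad M(\bw)m_A(\bw)^{p-1}\lesssim n\,2^{\sum_ts_p(H_t)} .
\]
Both bounds are of the right order when all the $H_t$ equal $A$, or all are empty. Since $\beta$ is irrational, sets of different sizes have different values of $s_p(\cdot)$. Ordering the weights and applying \eqref{e:comp} with $h=0$, we obtain
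\begin{equation}\label{e:sp}
\sum_{A,\bw}M(\bw)m_A(\bw)^{p-1}\asymp n^{1+\gamma s_p}.
\end{equation}
The case $p=2$ gives the variance. If $\gamma\le1/(2k)$, then $m_A\lesssim n^{\gamma k}\lesssim\sqrt V$, and the case $p=3$ completes the proof of $(ii)$.

In $(iii)$ we have $\beta>2$ and $s_2\ge2\Delta-\beta>0$. Choose $H$ with $s_2(H)=s_2$ and $c(H)=c^*$; it is non-empty. If $H$ spans $e(H)\le|H|-1$ edges, then $c(H)=1+\sum_{v\in H}(d_v-1)-e(H)$. Therefore
\[
1/\gamma_c=1+|H|(\beta-1)-e(H)\ge\beta>2 .
\]
For $p\in(2,3)$ close to $2$, we have $s_p=s_2+(p-2)c^*$. If $\gamma<\gamma_c$, then \eqref{e:simple}, \eqref{e:sp} and the bound $1\wedge u\le u^{p-2}$ give $\Dg\lesssim n^{(p-2)(\gamma/\gamma_c-1)/2}\to0$. If $\gamma_c\le\gamma\le1/2$, the term with $A=H$ and weights $2^J$ on $H$ has $Mm_A\asymp V$ and $m_A\gtrsim\sqrt V$, so $\Dg\asymp1$. If $\gamma>1/2$, then $\gamma\beta>1$ and \eqref{e:fail} applies. \qed

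\section{{\bf Appendix}}\label{s:app}

We prove Proposition \ref{p:U}. The argument combines size biasing \cite{GR}, the concentration inequality approach to Stein's method \cite{CGS}, and Janson's estimate for the Laplace transform \cite{Ja}. The Mecke formula, the moment formulas for $U$-statistics and the Harris--FKG inequality can be found in \cite[Chapters 4, 12 and 20]{LP}. The last of these says that square integrable increasing functionals of a Poisson process are non-negatively correlated. Notation in this section is local, and constants depend only on $k$.

\subsection{Palm theory and a Stein identity}
Write $\cU(f)$ for the sum of $f$ over tuples of distinct points of $\eta$. We may assume that $\sigma=1$. Then $S=\cU(f)$, where $f$ is the symmetrisation of $g$. Put $F=S-\E S$ and $f_j=\int f\,d\mu^{k-j}$. Each $f_j$ is an average of the functions $g_A$ with $|A|=j$, with permuted arguments. It therefore suffices to prove the proposition with the $f_j$ in place of the $g_A$. The claim on the variance follows from the standard formula
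\begin{equation}\label{a:var}
\V\cU(f_i)=\sum_{j=1}^ij!\binom ij^2\int f_j^2\,d\mu^j,\qquad i\le k,
\end{equation}
which also shows that $\V\cU(f_i)\le1$.

Call a functional \emph{positive} if it is a finite sum of $U$-statistics, of any orders including zero, with bounded non-negative kernels. Positive functionals are increasing, have all moments, and are closed under products. Let $Y^{\bx}$ be the value of $Y$ after the points of a tuple $\bx$ are added to $\eta$. If $Y$ is positive, so are $Y^{\bx}$ and $Y^{\bx}-Y$. By the Mecke formula, the kernels of a positive $Y$ define a measure $Q_Y$ on tuples, of mass $\E Y$, such that
\begin{equation}\label{a:mecke}
\E[Y\Psi]=\int\E\Psi^{\bx}\,Q_Y(d\bx),\qquad\Cov(Y,\Psi)=\int\E[\Psi^{\bx}-\Psi]\,Q_Y(d\bx)
\end{equation}
for square integrable functionals $\Psi$. In particular $Q_S=f\mu^k$. Put $D_{\bx}=S^{\bx}-S$. For a $k$-tuple $\bx$, with $(k)_j=k!/(k-j)!$,
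\begin{equation}\label{a:D}
D_{\bx}=\sum_A(k)_{|A|}\,\cU(f(x_A,\cdot)),\qquad m(\bx):=\E D_{\bx}=\sum_A(k)_{|A|}f_{|A|}(x_A).
\end{equation}
By \eqref{a:mecke}, $\int m\,dQ_S=1$. By \eqref{a:D},
\[
\ell:=\int(m\wedge m^2)\,dQ_S\asymp\sum_{j=1}^k\int\varphi(f_j)\,d\mu^j .
\]
Note that $\ell\le1$. We must show that $d_K(F,\cN)\asymp d_W(F,\cN)\asymp\ell$.

The functional $T=\int D_{\bx}\,Q_S(d\bx)$ is positive and has mean $1$. Let $q$ be a function such that $q'$ is locally Lipschitz and $q''$ is bounded on every half-line $[u,\infty)$. Apply \eqref{a:mecke} and Taylor's formula, first to $\E[Fq(F)]=\Cov(S,q(F))$ and then to $\Cov(T,q'(F))$. This gives
\begin{equation}\label{a:stein}
\E[Fq(F)-q'(F)]=\int q''\,d\omega,
\end{equation}
where $\omega$ is the non-negative measure defined by
\[
\int h\,d\omega=\int\!\!\int_0^1(1-s)\,\E[D_{\bx}^2h(F+sD_{\bx})]\,ds\,Q_S(d\bx)+\int\!\!\int_0^1\E[D_{\bx}h(F+sD_{\bx})]\,ds\,Q_T(d\bx).
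\]
Let $\kappa=\E F^3$. The choice $q(u)=u^2$ shows that
\begin{equation}\label{a:mass}
\omega(\mathbb R)=\kappa/2,\qquad 0<\int m^2\,dQ_S\le\int\E D_{\bx}^2\,Q_S(d\bx)\le\kappa .
\end{equation}

\begin{lemma}\label{a:third}
We have $\kappa\le C\sum_{j=1}^k\int f_j^3\,d\mu^j$.
\end{lemma}

\begin{proof}
The centred third moment is a sum over the patterns of coincidences among three $k$-tuples in which each tuple meets another. After the unshared variables are integrated out, each term has the form
\[
\int f_{i_1}(x,a,b)\,f_{i_2}(x,b,c)\,f_{i_3}(x,c,a),\qquad i_1,i_2,i_3\ge1,
\]
where $x,a,b,c$ are blocks of variables, possibly empty. If one of $a,b,c$ is empty, say $c$, then $f_{i_2}f_{i_3}\le\frac12(f_{i_2}^2+f_{i_3}^2)$ bounds the term by $\frac12\int f_{i_2}^3+\frac12\int f_{i_3}^3$. If none is empty, the same inequality leaves two terms of the form $\int f_i(x,b)f_{i_2}(x,b,c)^2$ with $i\ge1$. These are of the type just treated.
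\end{proof}

\begin{lemma}\label{a:conc}
Let $\delta=4\kappa$. For all positive functionals $Y,Y'$ and all $z\in\mathbb R$,
\[
\E\big[Y\one\{z\le F+Y'\le z+\delta\}\big]\le C\delta\,\E Y .
\]
In particular, $\omega([z,z+\delta])\le C\delta\kappa$.
\end{lemma}

\begin{proof}
Since $(F+Y')^{\bx}-F$ is positive, \eqref{a:mecke} reduces the claim to $Y=1$. We may also assume that $\delta\le1$. Put
\[
T_\delta=\int\one\{m(\bx)\le\delta\}(D_{\bx}\wedge\delta)\,Q_S(d\bx),\qquad W=\sum_A(k)_{|A|}\,\cU(f_{k-|A|}).
\]
By \eqref{a:mass}, $1-\E T_\delta\le\delta^{-1}\int(m^2+\E D_{\bx}^2)\,dQ_S\le\frac12$.

Since $m(\bx)\ge f_{|A|}(x_A)$, we have $\int f\one\{m\le\delta\}\,d\mu^{[k]\setminus A}\le\delta$ for every $x_A$. By \eqref{a:D}, the functional $\delta W-\int\one\{m\le\delta\}D_{\bx}\,dQ_S$ is therefore positive. Hence $\delta W-T_\delta$ is increasing, and so is $\delta W+T_\delta$. Their covariance is non-negative, which gives $\V T_\delta\le\delta^2\V W\le C\delta^2$. Thus $\P(T_\delta<\frac14)\le C\delta^2$.

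Let $G=F+Y'$. Let $q$ rise linearly from $-\delta$ to $\delta$ on $[z,z+2\delta]$ and be constant on either side. Since $G^{\bx}\ge G+D_{\bx}$, \eqref{a:mecke} gives
\[
\delta\ge\E[Fq(G)]\ge\E\big[T_\delta\one\{z\le G\le z+\delta\}\big].
\]
Therefore $\P(z\le G\le z+\delta)\le4\delta+C\delta^2$. The bound on $\omega$ now follows from its definition.
\end{proof}

\begin{lemma}\label{a:lap}
For $t\ge0$ we have $\E e^{-tF}\le e^{t^2/2}$ and $\int e^{-tu}\omega(du)\le\kappa e^{t^2/2}$. Moreover, $\E e^{-\cN}-\E e^{-F}\ge c_2\ell$ for an absolute constant $c_2>0$.
\end{lemma}

\begin{proof}
By \eqref{a:mecke}, the Harris--FKG inequality and Jensen's inequality,
\[
\frac d{dt}\E e^{-tF}=\int\E\big[e^{-tF}(1-e^{-tD_{\bx}})\big]Q_S(d\bx)\le\E e^{-tF}\int(1-e^{-tm})\,dQ_S .
\]
The first bound follows from $1-e^{-tm}\le tm$. The second follows from the first, because $\E[Ye^{-tF}]\le\E Y\,\E e^{-tF}$ for positive $Y$. Finally, $\int_0^1(1-e^{-tm})\,dt\le m/2-c(m\wedge m^2)$, so $\E e^{-F}\le e^{1/2-c\ell}$. As $\ell\le1$, this gives the last claim.
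\end{proof}

\subsection{Proof of Proposition \ref{p:U}}
\emph{Truncation.} Suppose that $\ell\le1/4$. Put $S'=\cU(f\one\{m\le1\})$ and $S''=S-S'$. By \eqref{a:mecke}, $\E S''\le\ell$ and $\Cov(S'',S)\le\ell$. Together with \eqref{a:var}, this shows that $\sigma'^2=\V S'$ lies in $[1-2\ell,1]$. Put $F'=(S'-\E S')/\sigma'$, so that
\begin{equation}\label{a:split}
F=\sigma'F'+S''-\E S'' .
\end{equation}
All of the previous subsection applies to $F'$; we write $\kappa'$ and $\omega'$ for the corresponding objects. The $j$th marginal of the kernel of $S'$ is at most $f_j\one\{f_j\le1\}$. By Lemma \ref{a:third}, $\kappa'\le C\ell$.

\smallskip
\emph{Upper bounds.} These are trivial if $\ell>1/4$, so we use the truncation. For a $1$-Lipschitz test function, Stein's equation has a solution with $|q''|\le2$ \cite[Lemma 2.4]{CGS}. So $d_W(F',\cN)\le\kappa'$ by \eqref{a:stein}. By \eqref{a:split}, $\E|F-F'|\le4\ell$. Hence $d_W(F,\cN)\le C\ell$.

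Let $q_z$ be the bounded solution of $q'(u)-uq(u)=\one\{u\le z\}-\P(\cN\le z)$. By \cite[Lemma 2.3]{CGS}, $|q_z|\le1$, and $uq_z(u)$ is increasing with $|uq_z(u)|\le1$. Thus $q_z'$ has total variation at most $3$. With $\delta=4\kappa'$, put
\[
q(u)=\frac1\delta\int_0^\delta q_z(u-s)\,ds,\qquad h_z(u)=\frac1\delta\int_0^\delta\one\{u-s\le z\}\,ds .
\]
Then $q'(u)-uq(u)$ differs from $h_z(u)-\P(\cN\le z)$ by at most $\delta$. Also $q''(u)=(q_z'(u)-q_z'(u-\delta))/\delta$, so Lemma \ref{a:conc} gives
\[
\int|q''|\,d\omega'\le\frac3\delta\sup_y\omega'([y,y+\delta])\le C\kappa' .
\]
By \eqref{a:stein}, $|\E h_z(F')-\P(\cN\le z)|\le C\ell$. For the positive functional $Y=S''/\sigma'$, the same lemma gives
\[
|\E h_z(F'+Y)-\E h_z(F')|\le\frac1\delta\int_0^1\E\big[Y\one\{z\le F'+sY\le z+\delta\}\big]ds\le C\ell .
\]
Since $h_{z-\delta}\le\one_{(-\infty,z]}\le h_z$, we get $d_K(F'+Y,\cN)\le C\ell$. By \eqref{a:split}, $F$ is obtained from $F'+Y$ by a scaling of $1+O(\ell)$ and a shift of $O(\ell)$. Hence $d_K(F,\cN)\le C\ell$.

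\smallskip
\emph{Lower bounds.} Fix a smooth $\phi:\mathbb R\to[0,1]$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[0,\infty)$. For $K\ge1$, put $h(u)=e^{-u}\phi(u+K)$. The function $h$ and its first three derivatives are bounded in absolute value by $Ce^{-K}e^{-2u}$. We claim that
\begin{equation}\label{a:tail}
\E h(\cN)-\E h(F)\le Ce^{-K}\ell .
\end{equation}
If $\ell>1/4$, this follows from $h\ge0$ and $\E h(\cN)\le Ce^{-K}$. Otherwise, use the truncation. The function
\[
q(u)=-\int_0^1\E h'\big(su+\sqrt{1-s^2}\,\cN\big)\,ds
\]
solves $q'(u)-uq(u)=h(u)-\E h(\cN)$, and $|q''(u)|\le Ce^{-K}(1+e^{-2u})$. By \eqref{a:stein} and Lemma \ref{a:lap}, $|\E h(F')-\E h(\cN)|\le Ce^{-K}\ell$. Next, both $F$ and $F'$ are at least $(F'\wedge0)-1$, so \eqref{a:split} gives
\[
|h(F)-h(F')|\le Ce^{-K}(1+e^{-2F'})(2\ell|F'|+S''+\ell).
\]
The right side has expectation at most $Ce^{-K}\ell$, by Lemma \ref{a:lap}, the Cauchy--Schwarz inequality and $\E[S''e^{-2F'}]\le\E S''\,\E e^{-2F'}$. This proves \eqref{a:tail}.

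Choose $K=K(k)$ so that the right side of \eqref{a:tail} is at most $c_2\ell/2$, and put $h_0(u)=e^{-u}-h(u)$. By Lemma \ref{a:lap}, $\E h_0(\cN)-\E h_0(F)\ge c_2\ell/2$. The function $h_0$ depends only on $k$, is Lipschitz, and has finite total variation. Hence both $d_W(F,\cN)$ and $d_K(F,\cN)$ are at least $c\ell$. \qed

\begin{thebibliography}{99}

\bibitem{BKL} K. Bringmann, R. Keusch and J. Lengler. Geometric inhomogeneous random graphs. \emph{Theoret. Comput. Sci.} 760 (2019).

\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao. \emph{Normal Approximation by Stein's Method}. Springer, 2011.

\bibitem{ET} P. Eichelsbacher and C. Th\"ale. New Berry--Esseen bounds for non-linear functionals of Poisson random measures. \emph{Electron. J. Probab.} 19 (2014).

\bibitem{FY} N. Fountoulakis and J. Yukich. Limit theory for isolated and extreme points in hyperbolic random geometric graphs. \emph{Electron. J. Probab.} 25 (2020).

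\bibitem{GR} L. Goldstein and Y. Rinott. Multivariate normal approximations by Stein's method and size bias couplings. \emph{J. Appl. Probab.} 33 (1996).

\bibitem{HB} P. Hall and A. D. Barbour. Reversing the Berry--Esseen inequality. \emph{Proc. Amer. Math. Soc.} 90 (1984).

\bibitem{HLO} C. Hirsch, R. Lachi\`eze-Rey and T. Owada. Normal approximation for subgraph counts in age-dependent random connection models. arXiv:2505.09318.

\bibitem{HO} C. Hirsch and T. Owada. Limit theorems under heavy-tailed scenario in the age dependent random connection models. arXiv:2409.05226.

\bibitem{HOT} C. Hirsch, T. Owada and R. Tong. Stable and Fr\'echet limit theorem for subgraph functionals in the hyperbolic random geometric graph. arXiv:2601.12677.

\bibitem{Ja} S. Janson. Poisson approximation for large deviations. \emph{Random Structures Algorithms} 1 (1990).

\bibitem{KPKVB} D. Krioukov, F. Papadopoulos, M. Kitsak, A. Vahdat and M. Bogu\~n\'a. Hyperbolic geometry of complex networks. \emph{Phys. Rev. E} 82 (2010), 036106.

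\bibitem{LRP} R. Lachi\`eze-Rey and G. Peccati. Fine Gaussian fluctuations on the Poisson space, I: contractions, cumulants and geometric random graphs. \emph{Electron. J. Probab.} 18 (2013).

\bibitem{LPS} G. Last, G. Peccati and M. Schulte. Normal approximation on Poisson spaces: Mehler's formula, second order Poincar\'e inequalities and stabilization. \emph{Probab. Theory Related Fields} 165 (2016).

\bibitem{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{Lo} L. Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}. Springer, 1983.

\bibitem{MSW} R. Michielan, C. Stegehuis and M. Walter. Optimal subgraphs in geometric scale-free random graphs. Preprint, 2024.

\bibitem{OY} T. Owada and D. Yogeshwaran. Sub-tree counts on hyperbolic random geometric graphs. \emph{Adv. in Appl. Probab.} 54 (2022). Statement numbers refer to arXiv:1802.06105v1.

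\bibitem{RS} M. Reitzner and M. Schulte. Central limit theorems for $U$-statistics of Poisson point processes. \emph{Ann. Probab.} 41 (2013).

\bibitem{Ru} A. Ruci\'nski. When are small subgraphs of a random graph normally distributed? \emph{Probab. Theory Related Fields} 78 (1988).

\end{thebibliography}

\end{document}
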